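\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\frb}{\mathfrak b}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\DS}{\textup{(DS)}}

\title{Products of compactly generated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke-Taylor determined exactly when the topological product of two CW
complexes is a CW complex. We extend his characterisation, in ZFC, to all
regular compactly generated spaces with compact-countable $k$-networks, and
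to products with any number of factors. This class contains the CW complexes,
the metric spaces and the closed images of metric spaces. For the larger class
defined by point-countable $k$-networks, we show that the same
characterisation is independent of ZFC. In particular, Tanaka's hypothesis on
products of such spaces is consistent.
\end{abstract}

\maketitle

\section{Introduction}

Compactly generated spaces, or $k$-spaces, are the usual setting for homotopy
theory. Their categorical product carries a topology that may be strictly finer
than the product topology, and it is an old problem to say when the two agree.
For CW complexes $X$ and $Y$, this is the problem of whether the product cells
make $X\times Y$ a CW complex. Whitehead \cite{Wh} showed that they do if one
factor is locally finite, Milnor \cite{Mil} that they do if both are countable,
and Dowker \cite{Dow} that in general they do not. After work of Liu
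\cite{LYM} and Tanaka \cite{T82} under additional axioms, Brooke-Taylor
\cite{BT} settled the matter in ZFC. Either one factor must be locally finite,
or one must have countably many cells in each component and the other fewer than
$\frb$ cells in each component. Here $\frb$ is the bounding number.

The problem has a parallel history for spaces without cells. Assume from now
on that spaces are regular and $T_1$. Tanaka \cite{T76} proved that the product
of two compactly generated spaces with $\sigma$-locally finite $k$-networks is
compactly generated just when one of them is locally compact, or both are first
countable, or both are locally $k_\omega$. This disjunction is known as
\emph{Tanaka's condition}. Gruenhage \cite{Gr} showed that it is the correct
criterion for closed images of metric spaces if and only if $\frb=\aleph_1$.
Under the same assumption, it was extended to spaces with compact-countable
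$k$-networks through work of Liu, Lin and Tanaka \cite{LL,LT}; see also
\cite{T03,LLL}. When $\frb>\aleph_1$ it fails even for graphs.

We give a criterion for this whole class that needs no additional axiom. Call a
space \emph{locally less than $\kappa$} if each point has a neighbourhood
carrying the weak topology with respect to fewer than $\kappa$ compact sets.
Locally $k_\omega$ means locally less than $\aleph_1$. The remaining
definitions are in Section~\ref{prelims}.

\begin{thm}\label{main}
Let $X$ and $Y$ be compactly generated spaces with compact-countable
$k$-networks. Then $X\times Y$ is compactly generated if and only if one of the
following holds:
\begin{enumerate}
\item\label{lc} $X$ or $Y$ is locally compact.
\item\label{fc} $X$ and $Y$ are both first countable.
\item\label{lb} One of $X$ and $Y$ is locally $k_\omega$, and the other is
locally less than $\frb$.
\end{enumerate}
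\end{thm}

For CW complexes this is Brooke-Taylor's theorem, and for $\frb=\aleph_1$ it is
Tanaka's condition. The theorem also covers metric spaces, their closed images,
and spaces dominated by these \cite{LT}, and the two factors may be of different
kinds. Corollary~\ref{many} gives the corresponding criterion for an arbitrary
family of factors.

The natural range for such a theorem is the larger class of compactly generated
spaces with \emph{point}-countable $k$-networks, which includes the quotients
of metric spaces by maps with separable fibres. Tanaka \cite{T99} put forward
as a hypothesis that his condition is the criterion throughout this class. The
hypothesis fails if $\frb>\aleph_1$, and Shibakov \cite{Sh} refuted it under the
Continuum Hypothesis. We show that it is nevertheless consistent. To do so we use
the following statement, which Dow and Stepr\=ans \cite{DS} proved consistent
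with ZFC.
\begin{quote}
\DS\quad Every countable Fr\'echet $\alpha_1$-space is first countable.
\end{quote}

\begin{thm}\label{indep}
The statement of Theorem~\ref{main}, with ``point-countable'' in place of
``compact-countable'', is independent of ZFC. More precisely:
\begin{enumerate}
\item[(a)] Under \DS\ it is true and $\frb=\aleph_1$, so Tanaka's hypothesis
holds.
\item[(b)] Under the Continuum Hypothesis, or Martin's Axiom, it is false.
\end{enumerate}
\end{thm}

Thus ZFC does not allow the hypothesis of Theorem~\ref{main} to be weakened to
point-countability. The new part of Theorem~\ref{indep} is (a), for which we
know of no earlier proof. We do not know whether \DS\ is necessary, nor whether
the statement can hold when $\frb>\aleph_1$.

The necessity of the conditions in Theorem~\ref{main} is proved by the
established method of locating fans in the factors. Sufficiency is the main
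point. The proof in \cite{BT} builds a neighbourhood by induction on the
dimension of cells, and no such induction is available here. We keep from
\cite{BT} the coding of neighbourhoods by functions $\N\to\N$, and the idea of
fixing a finite initial segment of a function while making a promise about its
tail. However, we list all the promises that could ever be needed in advance,
and dominate them once. The resulting argument is short, and requires nothing
of the second factor except that it be a Hausdorff space determined by fewer than
$\frb$ compact sets (Theorem~\ref{positive}).

\section{Preliminaries}\label{prelims}

\subsection{The cardinal $\frb$}

For $f,g\in\N^\N$, we write $f\leq g$ if $f(n)\leq g(n)$ for all $n$, and
$f\leq^*g$ if this holds for all but finitely many $n$. A subset of $\N^\N$ is
\emph{bounded} if it has an upper bound for $\leq^*$, and $\frb$ is the least
size of a subset that is not bounded. It is a regular uncountable cardinal, and
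it equals $2^{\aleph_0}$ under the Continuum Hypothesis or Martin's Axiom
\cite{Bl}.

\subsection{Weak topologies and $k$-networks}

A space is \emph{determined} by a cover $\calK$ if a set is open whenever its
intersection with each $K\in\calK$ is open in $K$. It is \emph{compactly
generated} if it is determined by its compact subsets, and is a
\emph{$k_\omega$-space} if it is determined by countably many of them.

We use the following standard facts without comment; see \cite{En,Mil}. Open
and closed subspaces of a compactly generated space are compactly generated, as
is its product with a locally compact space. A space is compactly generated if
each point has a compactly generated neighbourhood. A finite product of
$k_\omega$-spaces is a $k_\omega$-space. Finally, an open set containing a
product $K\times K'$ of compact sets contains $U\times V$ for some open
$U\supseteq K$ and $V\supseteq K'$ (the \emph{tube lemma}).

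A space is \emph{sequential} if every sequentially closed set is closed. It is
\emph{Fr\'echet} if each point in the closure of a set is the limit of a
sequence from that set.

\begin{defn}
A family $\calP$ of subsets of $X$ is a \emph{$k$-network} if, whenever
$K\subseteq U$ with $K$ compact and $U$ open, there are
$P_1,\dots,P_n\in\calP$ with $K\subseteq P_1\cup\dots\cup P_n\subseteq U$.
It is \emph{point-countable} if each point lies in only countably many of its
members, and \emph{compact-countable} if each compact set meets only countably
many of its members.
\end{defn}

Let us check that Theorem~\ref{main} contains the theorem of \cite{BT}. In a CW
complex, choose a countable base for each closed cell $\bar e$, and take the
intersections of its members with the open cell $e$. As compact sets meet only
finitely many cells, these sets form a compact-countable $k$-network. For the
same reason, a first countable CW complex is locally finite, and for infinite
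$\kappa$ a CW complex is locally less than $\kappa$ just when each point is
interior to a subcomplex with fewer than $\kappa$ cells. That is the definition
used in \cite{BT}, where it is shown, for regular uncountable $\kappa$, to mean
that each component has fewer than $\kappa$ cells.

We quote two results on point-countable families.

\begin{lem}[Gruenhage, Michael and Tanaka \cite{GMT}]\label{gmt}
A countably compact, compactly generated space with a point-countable
$k$-network is compact and metrisable.
\end{lem}

So if $X$ is compactly generated and has a point-countable $k$-network, then
its compact subsets are metrisable, $X$ is sequential, and every closed
non-compact subset of $X$ contains an infinite closed discrete set.

\begin{lem}[Mi\v s\v cenko \cite{Mis}]\label{mis}
If $\calP$ is point-countable, then any set has at most countably many minimal
finite covers by members of $\calP$.
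\end{lem}

\subsection{Fans}

\begin{defn}
Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-fan} in $X$ consists of
a compact set $K$ and sequences $L_\alpha=(x_{\alpha,k})_{k\in\N}$ in
$X\smallsetminus K$, for $\alpha<\kappa$, such that each $L_\alpha$ converges to
a point of $K$ and each compact subset of $X$ meets $L_\alpha$ for only finitely
many $\alpha$.

A \emph{metric fan} in $X$ consists of a compact set $K$ and infinite closed
discrete subsets $D_n$ of $X$, for $n\in\N$, such that every neighbourhood of
$K$ contains some $D_n$.
\end{defn}

The basic example of a $\kappa$-fan is the space $S_\kappa$ obtained from
$\kappa$ convergent sequences by identifying their limits. We write $S_\omega$
for $S_{\aleph_0}$.

For the rest of this subsection, $X$ is a compactly generated space with a
point-countable $k$-network $\calP$. The next two lemmas are versions of known
results (see \cite[Corollary~3.9]{Lin} and \cite{LL,LLL}). We prove them in the
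form that we need.

\begin{lem}\label{nofan}
If $X$ has no $\aleph_0$-fan, then $X$ is first countable.
\end{lem}

\begin{proof}
We first show that $X$ is Fr\'echet. If it is not, then since it is sequential
there are a set $A$, points $z_n\to z$, and sequences $L_n$ in $A$ converging to
$z_n$, such that no sequence in $A$ converges to $z$. Dropping finitely many
terms, we may assume that $K=\{z\}\cup\{z_n:n\in\N\}$ misses $A$. List as
$P_0,P_1,\dots$ the members of $\calP$ that meet $\bigcup_nL_n$ and do not have
$z$ in their closure. Passing to a subsequence of $(z_n)$, and then to tails of
the $L_n$, we may assume that $L_n$ misses $P_0\cup\dots\cup P_n$.

Suppose that a compact set meets infinitely many $L_n$. Then it contains a
convergent sequence with terms drawn from distinct $L_n$, and the limit $w$ is
not $z$. Take an open $O\ni w$ with $z\notin\overline O$. A tail of the sequence
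is covered by finitely many members of $\calP$ contained in $O$. Hence some
$P_i$ meets infinitely many $L_n$, which is impossible. So $K$ and the $L_n$
form an $\aleph_0$-fan, contrary to assumption.

Now fix $x\in X$. For countable $D\subseteq X$, let $\calP_D$ be the countable
family of members of $\calP$ that meet $D$. Since $X$ is Fr\'echet, closing off
in countably many steps gives a countable $D\ni x$ with the following property:
if a finite union $E$ of members of $\calP_D$ is not a neighbourhood of $x$,
then some sequence in $D\smallsetminus E$ converges to $x$. We claim that the
finite unions that are neighbourhoods of $x$ form a base at $x$.

Let $U\ni x$ be open, and let $N\subseteq U$ be a closed neighbourhood of $x$.
List as $P_0,P_1,\dots$ the members of $\calP_D$ contained in $U$, with
$x\in P_0$. If no $P_0\cup\dots\cup P_n$ is a neighbourhood of $x$, choose
sequences $L_n$ in $(D\cap N)\smallsetminus(P_0\cup\dots\cup P_n)$ converging to
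$x$. For compact $C$, the set $C\cap N$ is covered by finitely many members of
$\calP$ contained in $U$, and those that meet $D$ are among the $P_i$. So $C$
meets only finitely many $L_n$, and again we have an $\aleph_0$-fan.
\end{proof}

\begin{lem}\label{nometric}
Suppose that $X$ has no metric fan. Then every compact set is covered by
finitely many members of $\calP$ with compact closure. If $X$ is also first
countable, then it is locally compact.
\end{lem}

\begin{proof}
Let $K$ be compact, and let $A_0,A_1,\dots$ be sets such that every
neighbourhood of $K$ contains one of them. By regularity, every neighbourhood of
$K$ contains some $\overline{A_n}$. Hence some $\overline{A_n}$ is compact, for
otherwise infinite closed discrete sets $D_n\subseteq\overline{A_n}$ would give
a metric fan. For the first assertion, let the $A_n$ be the unions of the
minimal finite covers of $K$ from $\calP$, using Lemma~\ref{mis}. For the
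second, let $K$ be a point and the $A_n$ a neighbourhood base at it.
\end{proof}

The next proposition takes the place of counting the cells in a component. For
$\kappa=\aleph_1$ it is essentially known; see the discussion in
\cite[Section~3]{LLL}.

\begin{prop}\label{structure}
Let $\kappa$ be a regular uncountable cardinal, and suppose that $X$ has no
metric fan and no $\kappa$-fan. Then every point of $X$ lies in an open set that
is a union of fewer than $\kappa$ compact sets. If $\calP$ is compact-countable,
then $X$ is locally less than $\kappa$.
\end{prop}

\begin{proof}
Let $\calQ$ consist of the members of $\calP$ with compact closure, and call a
set \emph{small} if it is a union of fewer than $\kappa$ compact sets. We claim
that for each compact $K$ there is a small set $Z(K)\supseteq K$ which contains
a tail of every sequence converging to a point of $K$.

If not, we can recursively choose sequences $L_\alpha$, for $\alpha<\kappa$,
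such that $L_\alpha$ converges to a point of $K$ and is disjoint from
\[
K\cup\bigcup\{\overline Q: Q\in\calQ\text{ meets $L_\beta$ for some }
\beta<\alpha\}.
\]
Indeed, this set is small by point-countability. Each member of $\calQ$ then
meets at most one $L_\alpha$, so by Lemma~\ref{nometric} each compact set meets
only finitely many. This is a $\kappa$-fan, and the claim follows.

Given $x$, put $Z_0=\{x\}$. Write the small set $Z_n$ as a union of fewer than
$\kappa$ compact sets $K$, and let $Z_{n+1}$ be the union of the corresponding
sets $Z(K)$. As $\kappa$ is regular and uncountable, all the $Z_n$ and
$Z=\bigcup_nZ_n$ are small. Every sequence converging to a point of $Z$ is
eventually in $Z$. Since $X$ is sequential, $Z$ is open.

If $\calP$ is compact-countable, then fewer than $\kappa$ members $Q$ of $\calQ$
meet $Z$. Let $N\subseteq Z$ be a closed neighbourhood of $x$. Every compact
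subset of $N$ is covered by finitely many of the corresponding compact sets
$\overline Q\cap N$. As $N$ is compactly generated, it is determined by these
sets.
\end{proof}

\section{The characterisation}

We begin with the obstructions. The constructions in (b) and (c) below are
those used for the spaces $S_\kappa$ by Gruenhage and Tanaka; see \cite{Gr,LLL}.

\begin{lem}\label{obstruct}
The product $X\times Y$ is not compactly generated in any of the following
cases:
\begin{enumerate}
\item[(a)] $X$ has an $\aleph_0$-fan and $Y$ has a metric fan.
\item[(b)] $X$ has an $\aleph_0$-fan and $Y$ has a $\frb$-fan.
\item[(c)] $X$ and $Y$ both have $\aleph_1$-fans.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subseteq X$ and $K'\subseteq Y$ be the compact sets of the two fans. In
each case we define a set $H$, disjoint from $K\times K'$, whose intersection
with each product of compact sets is finite by the definition of a fan. If
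$X\times Y$ were compactly generated, $H$ would be closed. By the tube lemma, it
is therefore enough to show that $H$ meets $U\times V$ for all open
$U\supseteq K$ and $V\supseteq K'$.

(a) Choose distinct points $d_{n,k}\in D_n$ for $k\in\N$, and put
$H=\{(x_{n,k},d_{n,k}):n,k\in\N\}$. Some $D_n$ lies in $V$, and $x_{n,k}\in U$
for large $k$.

(b) Let $\{f_\alpha:\alpha<\frb\}$ be unbounded, and put
\[
H=\{(x_{n,k},y_{\alpha,n}):\alpha<\frb,\ n\in\N,\ k\leq f_\alpha(n)\}.
\]
Choose $g$ with $x_{n,g(n)}\in U$ for all $n$, and then $\alpha$ with
$f_\alpha\not\leq^*g$. For some $n$ we have both $g(n)\leq f_\alpha(n)$ and
$y_{\alpha,n}\in V$.

(c) Fix injections $e_\beta\colon\beta\to\N$ for $\beta<\omega_1$, and put
\[
H=\{(x_{\alpha,e_\beta(\alpha)},y_{\beta,e_\beta(\alpha)}):
\alpha<\beta<\omega_1\}.
\]
There are $m\in\N$ and a countably infinite $A\subseteq\omega_1$ such that
$x_{\alpha,k}\in U$ whenever $\alpha\in A$ and $k\geq m$. Take $\beta>\sup A$.
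As $e_\beta$ is unbounded on $A$, some $\alpha\in A$ has $e_\beta(\alpha)\geq m$
and $y_{\beta,e_\beta(\alpha)}\in V$.
\end{proof}

\begin{lem}\label{necessary}
Let $X$ and $Y$ be compactly generated spaces with point-countable
$k$-networks. Suppose that $X\times Y$ is compactly generated, and that
\textup{(\ref{lc})} and \textup{(\ref{fc})} of Theorem~\ref{main} fail. Then
both spaces have $\aleph_0$-fans, neither has a metric fan or a $\frb$-fan, and
at least one has no $\aleph_1$-fan.
\end{lem}

\begin{proof}
Say that $X$ is not first countable. By Lemma~\ref{nofan} it has an
$\aleph_0$-fan, so by Lemma~\ref{obstruct}(a), $Y$ has no metric fan. As $Y$ is
not locally compact, it is not first countable, by Lemma~\ref{nometric}. So $Y$
has an $\aleph_0$-fan too. The rest is Lemma~\ref{obstruct}.
\end{proof}

We turn to sufficiency. Regularity is not needed in the next theorem, and the
compact subsets of $Y$ are arbitrary.

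\begin{thm}\label{positive}
Let $X$ be a Hausdorff space determined by compact metrisable subspaces
$X_0\subseteq X_1\subseteq\cdots$. Let $Y$ be a Hausdorff space determined by a
family $\calK$ of fewer than $\frb$ compact subsets. Then $X\times Y$ is
compactly generated.
\end{thm}

\begin{proof}
Suppose that $W\subseteq X\times Y$ meets each compact set in a relatively open
set, and let $(x_0,y_0)\in W$. We must show that $W$ is a neighbourhood of
$(x_0,y_0)$. We may assume that $x_0\in X_0$.

Fix a compatible metric $d_n$ on each $X_n$. For $s\in\N^n$ define a compact set
$C_s\subseteq X_n$ by
\[
C_\emptyset=\{x_0\},\qquad
C_{s^\frown k}=\{x\in X_{n+1}:d_{n+1}(x,C_s)\leq2^{-k}\}.
\]
For $f\in\N^\N$ put $C_f=\bigcup_nC_{f\restr n}$. Clearly $g\leq f$ implies
$C_f\subseteq C_g$. Each $C_f$ is a neighbourhood of $x_0$. To see this, run the
same recursion with strict inequalities. For $n\geq1$ this gives increasing sets
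$O_n\subseteq C_{f\restr n}$, open in $X_n$ and containing $x_0$. Their union
meets each $X_m$ in a relatively open set, and so is open.

Suppose that $s\in\N^n$, that $L\subseteq Y$ is compact, and that
$C_s\times L\subseteq W$. We make two observations.
\begin{enumerate}
\item[(i)] There is $g\in\N^\N$ extending $s$ with $C_g\times L\subseteq W$.
Indeed, the compact subsets $C_{s^\frown k}\times L$ of $X_{n+1}\times L$
decrease to $C_s\times L$. So one of them lies in $W$, and we may iterate.
\item[(ii)] For $K\in\calK$, there is a compact neighbourhood $L'$ of $L\cap K$
in $K$ with $C_s\times L'\subseteq W$. This follows from the tube lemma in
$C_s\times K$ and the normality of $K$.
\end{enumerate}

Call $p=(g,L)$ a \emph{promise} if $g\in\N^\N$, the set $L\subseteq Y$ is
compact, and $C_g\times L\subseteq W$. By (i), there is a promise
$p_0=(g_0,\{y_0\})$. Given a promise $p=(g,L)$, a set $K\in\calK$ and $n\in\N$,
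apply (ii) and then (i) with $s=g\restr n$. This yields a promise
$(g_{p,K,n},L_{p,K,n})$ such that
\[
g_{p,K,n}\restr n=g\restr n,\qquad
L_{p,K,n}\text{ is a neighbourhood of $L\cap K$ in $K$.}
\]
Fix one such promise for each $p$, $K$ and $n$. Let $\calG$ be the least set of
promises that contains $p_0$ and is closed under these operations. Then
$|\calG|\leq|\calK|+\aleph_0<\frb$.

For $p\in\calG$ and $K\in\calK$, define
\[
h_{p,K}(m)=\max_{n\leq m}g_{p,K,n}(m).
\]
There are fewer than $\frb$ of these functions, so we may choose $f\geq g_0$
with $h_{p,K}\leq^*f$ for all $p$ and $K$. Put
\[
V=\bigcup\{L:(g,L)\in\calG,\ g\leq f\}.
\]
Then $y_0\in V$ and $C_f\times V\subseteq W$. It remains to show that $V$ is
open.

Let $K\in\calK$ and $y\in V\cap K$. Take $p=(g,L)\in\calG$ with $g\leq f$ and
$y\in L$, and choose $n$ such that $h_{p,K}(m)\leq f(m)$ for all $m\geq n$. Then
\[
g_{p,K,n}(m)=g(m)\leq f(m)\quad(m<n),\qquad
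g_{p,K,n}(m)\leq h_{p,K}(m)\leq f(m)\quad(m\geq n).
\]
Thus $g_{p,K,n}\leq f$, and so $V$ contains $L_{p,K,n}$, which is a neighbourhood
of $y$ in $K$. Hence $V\cap K$ is open in $K$ for every $K\in\calK$, as required.
\end{proof}

\begin{rem}
The bound $\frb$ is sharp, by Lemma~\ref{obstruct}(b). If $\frb>\aleph_1$, the
metrisability of the $X_n$ cannot be dropped either. Let $X$ be the wedge at
infinity of countably many copies of the one-point compactification of the
discrete space $\omega_1$, with isolated points $(n,\alpha)$. Let
$Y=S_{\aleph_1}$, with sequences $(y_{\alpha,n})_n$. The set of all pairs
$((n,\alpha),y_{\alpha,n})$ meets each compact set in a finite set, but it
accumulates at the pair of base points.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (\ref{lc}) and (\ref{fc}) are sufficient, the latter because first
countable spaces are compactly generated. Suppose that $X$ is locally $k_\omega$
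and $Y$ is locally less than $\frb$. Compact subsets of $X$ are metrisable by
Lemma~\ref{gmt}. So by Theorem~\ref{positive}, each point of $X\times Y$ has a
compactly generated neighbourhood, and (\ref{lb}) is sufficient. This direction
uses only point-countability.

Conversely, suppose that $X\times Y$ is compactly generated and that (\ref{lc})
and (\ref{fc}) fail. By Lemma~\ref{necessary}, Proposition~\ref{structure}
applies to both spaces with $\kappa=\frb$, and to one of them with
$\kappa=\aleph_1$. This gives (\ref{lb}).
\end{proof}

\begin{cor}\label{many}
Let $X_i$, for $i\in I$, be non-empty compactly generated spaces with
compact-countable $k$-networks. Then $\prod_iX_i$ is compactly generated if and
only if one of the following holds:
\begin{enumerate}
\item All but finitely many factors are compact, and all but at most one are
locally compact.
\item All but countably many factors are compact, and all are first countable.
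\item All but finitely many factors are compact, all are locally less than
$\frb$, and all but at most one are locally $k_\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Every subproduct embeds as a closed subspace, and the compact factors have
compact product. We may therefore discard the compact factors, which are
metrisable by Lemma~\ref{gmt}. Conditions (1) and (2) are then clearly
sufficient. So is (3), by Theorem~\ref{positive}, since a finite product of the
locally $k_\omega$ factors is locally $k_\omega$ and has metrisable compact
subsets.

Suppose that the product is compactly generated. Each factor contains a closed
copy of $\N$, and $\N^{\omega_1}$ is not compactly generated
\cite[Problem~7.J]{Ke}, so $I$ is countable. If $I$ is infinite, then each
$X_i\times\N^\N$ is compactly generated. As $\N^\N$ has a metric fan,
Lemmas~\ref{obstruct}(a) and~\ref{nofan} give (2).

Finally, let $I$ be finite, and suppose that (1) fails. If some factor is first
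countable but not locally compact, then it has a metric fan by
Lemma~\ref{nometric}, and (2) follows in the same way. Otherwise, applying
Theorem~\ref{main} to each pair of factors that are not locally compact
gives~(3).
\end{proof}

\section{Point-countable $k$-networks}

For point-countable $k$-networks, Proposition~\ref{structure} gives
neighbourhoods that are covered by few compact sets, but it does not show that
they are determined by few. We prove Theorem~\ref{indep} by showing that
\DS\ closes this gap, while a suitable set of reals keeps it open.

A countably infinite set \emph{converges} to a point $x$ if each neighbourhood
of $x$ contains all but finitely many of its elements. A space is an
\emph{$\alpha_1$-space} if, whenever $A_0,A_1,\dots$ converge to $x$, there is a
set $A$ converging to $x$ such that every $A_n\smallsetminus A$ is finite. A
\emph{network} is a family of sets such that every open set is the union of a
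subfamily.

\begin{prop}\label{dsprop}
Assume \DS. Suppose that $X$ has an $\aleph_0$-fan, that $Y$ has a countable
network, and that $X\times Y$ is compactly generated. Then $Y$ is a
$k_\omega$-space.
\end{prop}

\begin{proof}
The space $Y$ is compactly generated, since it embeds in $X\times Y$ as a closed
subspace. It is also Lindel\"of, and hence normal. By regularity it has a
network $\{F_i:i\in\N\}$ of closed sets. For compact $C\subseteq Y$ put
$\hat C=\{i:F_i\cap C\neq\emptyset\}$, and let
\[
\calJ=\{A\subseteq\N:A\cap\hat C\text{ is finite for all compact }C\subseteq Y\}.
\]

Topologise $T=\N\cup\{*\}$ by making the integers isolated, and declaring
$U\ni*$ open if $A\smallsetminus U$ is finite for every $A\in\calJ$. This space
is regular and $T_1$. Each $T\smallsetminus\hat C$ is open, so an infinite subset
of $\N$ converges to $*$ if and only if it belongs to $\calJ$. If $*$ is in the
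closure of $E\subseteq\N$, then $T\smallsetminus E$ is not open, so $E$ has an
infinite subset in $\calJ$. Thus $T$ is Fr\'echet.

We show that $T$ is an $\alpha_1$-space. Let $A_0,A_1,\ldots\in\calJ$, and let
$K$ and $(x_{n,i})$ be the fan in $X$. Put
\[
H=\bigcup_{n\in\N}\ \bigcup_{i\in A_n}\{x_{n,i}\}\times F_i.
\]
A product of compact sets meets only finitely many of the closed sets in this
union, so $H$ is closed. Also $H$ misses $K\times Y$. By the tube lemma and the
Lindel\"of property, there are open sets $V_0,V_1,\dots$ covering $Y$, and open
sets $U_j\supseteq K$, such that $U_j\times V_j$ misses $H$. Choose $f_j\in\N^\N$
with $x_{n,i}\in U_j$ whenever $i\geq f_j(n)$. Then
\[
F_i\cap V_j=\emptyset\quad\text{whenever }i\in A_n\text{ and }i\geq f_j(n).
\]
Put $A_n'=\{i\in A_n:i\geq\max_{j\leq n}f_j(n)\}$ and $A=\bigcup_nA'_n$. A
compact set $C$ lies in some $V_0\cup\dots\cup V_j$. Then $\hat C\cap A_n'$ is
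empty for $n\geq j$, and it is finite for $n<j$. So $A\in\calJ$, and each
$A_n\smallsetminus A$ is finite.

By \DS, the point $*$ has a countable neighbourhood base $\{N_j:j\in\N\}$. Put
\[
Y_j=Y\smallsetminus\bigcup\{F_i:i\in N_j\cap\N\}.
\]
For compact $C\subseteq Y$, some $N_j$ misses $\hat C$, and then
$C\subseteq Y_j$. It therefore suffices to show that each $\overline{Y_j}$ is
compact.

Suppose that $\overline{Y_j}$ is not compact. Being Lindel\"of, it contains a
closed discrete set of distinct points $z_m$, for $m\in\N$. By Tietze's theorem
there is a continuous $u\colon Y\to\R$ with $u(z_m)=m$. The open sets
$O_m=\{y:|u(y)-m|<1/2\}$ are pairwise disjoint, and each compact set meets only
finitely many of them. Choose $t_m\in O_m\cap Y_j$, and then $i_m$ with
$t_m\in F_{i_m}\subseteq O_m$. The set $\{i_m:m\in\N\}$ is an infinite member of
$\calJ$, so it converges to $*$. But it misses $N_j$, since $t_m\in Y_j$. This is
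a contradiction.
\end{proof}

For the other direction, call $B\subseteq2^\N$ \emph{Borel-bounded} if $\Psi[B]$
is bounded for every Borel map $\Psi\colon2^\N\to\N^\N$. Define a space
$Y_B=(2^\N\times\N)\cup\{\infty\}$ as follows. Write
\[
R_n=2^\N\times\{n\},\qquad E_x=\{\infty\}\cup(\{x\}\times\N)\quad(x\in2^\N).
\]
A set $U$ is open if each $U\cap R_n$ is open in the Cantor set $R_n$ and, in
case $\infty\in U$, the set $E_b\smallsetminus U$ is finite for every $b\in B$.
This is a variant of \cite[Example~9.3]{GMT}. A counterexample to Tanaka's
hypothesis under the Continuum Hypothesis was already given by Shibakov
\cite{Sh}; we include the following proof for completeness.

\begin{prop}\label{example}
Let $B$ be an infinite Borel-bounded set. Then $Y_B$ is a regular compactly
generated space with a countable network and a point-countable $k$-network. It
is not locally less than $|B|$, but $S_\omega\times Y_B$ is compactly generated.
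\end{prop}

\begin{proof}
The space $Y_B$ is Hausdorff, and it is determined by the compact sets $R_n$ and
$E_b$, for $n\in\N$ and $b\in B$. It has a countable network because it is the
union of $\{\infty\}$ and the $R_n$.

Regularity needs checking only at $\infty$. Let $U\ni\infty$ be open, and write
$\{x:(x,n)\in U\}$ as an increasing union of clopen sets $G_{n,k}$, for $k\in\N$.
Let $\Psi(x)(n)$ be the least $k$ with $x\in G_{n,k}$, or $0$ if there is none.
The map $\Psi$ is Borel. If $f$ bounds $\Psi[B]$, then
$\{\infty\}\cup\bigcup_n(G_{n,f(n)}\times\{n\})$ is a clopen subset of $U$.

Every compact set is covered by finitely many of the sets $R_n$ and $E_b$.
Otherwise it would have an infinite subset meeting each of them in at most one
point, and such a set is closed and discrete. It follows that the clopen subsets
of the $R_n$, the tails $\{(b,n):n\geq m\}$ for $b\in B$, and $\{\infty\}$ form a
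point-countable $k$-network.

Suppose that a neighbourhood $N$ of $\infty$ is determined by a family $\calK$
of compact sets. For $b\in B$, the set $N\cap(\{b\}\times\N)$ is not closed in
$N$, so some member of $\calK$ has infinite intersection with $E_b$. A single
compact set does this for only finitely many $b$. Hence $|\calK|\geq|B|$.

Finally, write $S_\omega=\{*\}\cup\{s_{i,l}:i,l\in\N\}$, and put
$T_{i,k}=\{*\}\cup\{s_{i,l}:l\geq k\}$. Let $W\subseteq S_\omega\times Y_B$ meet
each compact set in a relatively open set. Both $S_\omega\smallsetminus\{*\}$ and
$Y_B\smallsetminus\{\infty\}$ are locally compact. So we need only show that $W$
is a neighbourhood of $(*,\infty)$ if it contains that point.

Choose a clopen $V\ni\infty$ with $\{*\}\times V\subseteq W$, and put
\[
V_{i,k}=\{y\in V:T_{i,k}\times\{y\}\subseteq W\}.
\]
Since $T_{i,0}\times Y_B$ is compactly generated, these sets are open, and for
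fixed $i$ they increase with $k$ to $V$. For $C\subseteq Y_B$, let $\Phi_C(i)$ be
the least $k$ with $C\cap V\subseteq V_{i,k}$, or $0$ if there is none. Such a
$k$ exists whenever $C$ is compact.

The map $x\mapsto\Phi_{E_x}$ is Borel. So a single $f$ eventually dominates all
the $\Phi_{E_b}$ for $b\in B$, and all the $\Phi_{R_n}$. We may also take
$f\geq\Phi_{\{\infty\}}$. Put $V'=\bigcap_iV_{i,f(i)}$, so that $\infty\in V'$.
If $C$ is one of the sets $R_n$ or $E_b$, then $V_{i,f(i)}\cap C=V\cap C$ for all
but finitely many $i$, so $V'\cap C$ is open in $C$. Thus $V'$ is open, and
$\bigl(\bigcup_iT_{i,f(i)}\bigr)\times V'$ is a neighbourhood of $(*,\infty)$
contained in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
(a) Assume \DS. If $\frb>\aleph_1$, then any $B\subseteq2^\N$ of size $\aleph_1$
is Borel-bounded. In that case $Y_B$ is a $k_\omega$-space by
Propositions~\ref{example} and~\ref{dsprop}, although it is not locally less than
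$\aleph_1$. Hence $\frb=\aleph_1$.

Let $X$ and $Y$ be compactly generated spaces with point-countable
$k$-networks. We have already seen that each of (\ref{lc})--(\ref{lb}) is
sufficient. Suppose that $X\times Y$ is compactly generated, and that (\ref{lc})
and (\ref{fc}) fail. By Lemma~\ref{necessary}, both spaces have $\aleph_0$-fans,
and neither has a metric fan or an $\aleph_1$-fan. By
Proposition~\ref{structure}, each point of $Y$ lies in an open set $Z$ that is a
countable union of compact sets. These compact sets are metrisable, so $Z$ has a
countable network. The open subspace $X\times Z$ of $X\times Y$ is compactly
generated, so $Z$ is a $k_\omega$-space by Proposition~\ref{dsprop}. Thus $Y$ is
locally $k_\omega$, and by symmetry so is $X$.

(b) Under either axiom $\frb=2^{\aleph_0}$, and a union of fewer than
$2^{\aleph_0}$ null subsets of $2^\N$ is null. A recursion through the Borel null
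sets therefore gives a set $B$ of size $\frb$ that meets each null set in fewer
than $\frb$ points (a generalised Sierpi\'nski set).

Given a Borel map $\Psi\colon2^\N\to\N^\N$, choose $f$ such that
$\{x:\Psi(x)(n)>f(n)\}$ has measure less than $2^{-n}$ for each $n$. By the
Borel--Cantelli lemma, $\Psi(x)\leq^*f$ for all $x$ outside a null set, and hence
for all but fewer than $\frb$ points of $B$. So $B$ is Borel-bounded.

By Proposition~\ref{example}, $S_\omega\times Y_B$ is compactly generated, while
$Y_B$ is not locally less than $\frb$. In particular, $Y_B$ is neither locally
compact nor locally $k_\omega$. The space $S_\omega$ has a countable $k$-network,
and is neither locally compact nor first countable. So this pair satisfies none
of (\ref{lc})--(\ref{lb}).
\end{proof}

\end{document}
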